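\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, nicefrac}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\alg}{\mathsf{ALG}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\conn}{conn}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Fixed-Parameter Tractable Matroid Median and\\ Submodular Maximization over Several Matroids}
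\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well matroid median can be approximated in fixed-parameter tractable (FPT) time, with the matroid rank $k$ as the parameter. We give deterministic FPT algorithms with ratio $1+\nicefrac{2}{e}+\eps$ for matroid median and $1+\nicefrac{8}{e}+\eps$ for matroid means. Both ratios are optimal under Gap-ETH, and the first closes the gap between $1+\nicefrac{2}{e}$ and $2$ that Cohen-Addad, Gupta, Kumar, Lee and Li left open in 2019. The ratios stay the same when the facilities must be independent in $p$ matroids at once. Behind these results is a $(1-\nicefrac{1}{e}-\eps)$-approximation for maximizing any non-negative submodular function over the intersection of $p$ matroids, with runtime $n\cdot 2^{\widetilde{\cO}(pk^3/\eps)}$. This ratio is optimal too, and it improves on the previous FPT ratio of $\nicefrac{1}{2}-\eps$. Thus the number of matroids, which governs approximability in polynomial time, has no effect on it in FPT time.
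\end{abstract}

\section{Introduction}
Matroid median is a basic problem in constrained clustering. We are given clients and $n$ facilities in a metric space, together with a matroid\footnote{Matroids are accessed through independence oracles and submodular functions through value oracles. An oracle call, or an arithmetic operation on oracle answers, counts as one step.} of rank $k$ on the facilities. We must open an independent set of facilities that minimizes the total distance from the clients to their nearest open facilities. Matroid means is the same problem with squared distances. Uniform matroids give $k$-median and $k$-means, while other matroids capture quotas on facility types, data placement and mobile facility location~\citep{KKNSS11,Swamy16}. Known polynomial-time methods pay heavily for the matroid: the best ratio we are aware of is $7.081$~\citep{KLS18}, whereas $k$-median admits a $2+\eps$ approximation~\citep{CGLSS25}.

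When few facilities are to be opened, it is reasonable to allow \emph{fixed-parameter tractable} (FPT) algorithms, whose runtime is a function of $k$ and $\eps$ times a fixed polynomial in the input size. \citet{CGKLL19} gave FPT algorithms with ratio $1+\nicefrac{2}{e}+\eps$ for $k$-median and $1+\nicefrac{8}{e}+\eps$ for $k$-means. They also proved that, under the Gap Exponential Time Hypothesis (Gap-ETH), no FPT algorithm achieves $1+\nicefrac{2}{e}-\eps$ or $1+\nicefrac{8}{e}-\eps$, respectively. Their algorithm guesses a ball around each optimal facility, and then chooses one facility per ball by maximizing a submodular function. A matroid on the facilities turns this last step into submodular maximization over \emph{two} matroids, where the available guarantee drops from $1-\nicefrac{1}{e}$ to $\nicefrac{1}{2}-\eps$~\citep{LSV10}. Accordingly, they obtained a $2+\eps$ approximation for matroid median, and a $3-\frac{2}{p+1}+\eps$ approximation when there are $p$ matroids. This leads to two questions:
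\begin{quote}
What is the best ratio that FPT algorithms can achieve for matroid median?\footnote{\citet{CGKLL19} state this as an open problem after their Theorem~3.} Do additional matroids make submodular maximization harder to approximate in FPT time?
\end{quote}

We answer both. The matroid costs nothing in the approximation ratio, and neither do further matroids.

\begin{theorem}[Restatement of Theorem~\ref{thm:median}]
For every $\eps>0$, there are deterministic FPT algorithms with ratio $1+\nicefrac{2}{e}+\eps$ for matroid median and $1+\nicefrac{8}{e}+\eps$ for matroid means. The same ratios hold with opening costs, and with $p$ matroids when $p$ is an additional parameter.
\end{theorem}

Since $k$-median and $k$-means are special cases, both ratios are optimal under Gap-ETH. They rest on the following theorem, which does not require monotonicity.

\begin{theorem}[Restatement of Theorem~\ref{thm:intersection}]
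For every $\eps>0$, there is a deterministic $(1-\nicefrac{1}{e}-\eps)$-approximation algorithm with runtime $n\cdot2^{\widetilde{\cO}(pk^3/\eps)}$ for maximizing a non-negative submodular function over the common independent sets of $p$ matroids that have size at most $k$, or over those that have size exactly $k$.
\end{theorem}

A constant better than $1-\nicefrac{1}{e}$ requires $n^{\Omega(k)}$ value queries, even for a monotone function and one uniform matroid~\citep{NW78}. For one matroid, the ratio $1-\nicefrac{1}{e}-\eps$ was reached by \citet{NVZ25}. For several general matroids, the best earlier FPT ratio that we know of is $\nicefrac{1}{2}-\eps$, from a streaming algorithm of \citet{FNSZ22}. Polynomial time is much weaker. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, it allows only a ratio of $\cO(1/p)$, even for linear objectives~\citep{LST25}. If the size is prescribed, polynomially many queries give no constant ratio for non-monotone functions, even when $p=1$~\citep{Vondrak13}.

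\subsection{Overview of our approach}
We work with $k$ \emph{slots}. Slot $i$ has a list $C_i$ of elements, and a solution fills every slot from its list so that the chosen set is independent in every matroid. Let $O=(o_1,\dots,o_k)$ be an optimal solution. In matroid median, the lists are the guessed balls.

The obstacle is rounding. Suppose that the lists are $\{a,a'\}$ and $\{b,b'\}$, that the matroid forbids the pairs $\{a,b'\}$ and $\{a',b\}$, and that $a,b$ cover one point while $a',b'$ cover another. Each of the two feasible solutions covers one point, yet the multi-linear extension has value $\nicefrac{3}{2}$ at their average. A good fractional solution is therefore not enough.

Our starting point is the idea of \citet{NVZ25}. They run the continuous greedy algorithm so that it also outputs a short list $H$ of the elements that could have made it fail. Either the run achieves nearly $1-\nicefrac{1}{e}$, or $H$ contains a significant part of the optimum, which they find by enumeration before recursing. They use this dichotomy to overcome non-monotonicity. We use it to overcome the rounding obstacle.

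\paragraph{Continuous greedy with blocking.} Our subroutine collects a set $S_i$ of $\nicefrac{1}{\eps}$ picks for each slot $i$. It insists that \emph{every} way of choosing one pick per slot be feasible, so rounding loses nothing. An element that would violate this requirement is \emph{blocked}. If no $o_i$ is ever blocked or picked, then the usual analysis of continuous greedy applies. If $o_i$ is blocked, then it lies in one of a bounded number of flats, which the subroutine places in $H$.

\paragraph{$(1-\nicefrac{1}{e}-\eps)$-approximation: recursing on flats.} A flat may contain almost all elements, so guessing the right member of $H$ does not identify $o_i$. It only lets us intersect $C_i$ with that flat. This would be useless if the flat contained all of $C_i$. To prevent that, we first compute for each matroid a \emph{seed}, which is a solution that is feasible for that matroid alone, and we require the picks to be interchangeable with the seed as well. Every flat in $H$ for slot $i$ then misses the $i$-th entry of a seed. Hence the rank of $C_i$ in some matroid drops, and the recursion has depth $\cO(pk^2)$.

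\paragraph{Comparison to~\citet{NVZ25}.} We take from their work the subroutine that returns a list $H$, the recursion over $H$, and the insight that non-monotonicity becomes harmless once a few optimal elements are guessed. Like them, we use the version of continuous greedy~\citep{CCPV11} due to \citet{BV14}. In their algorithm, $H$ consists of elements with high marginal value, progress is measured by value, and feasibility comes from rounding in one matroid polytope. Our new ingredients are (i) the blocking rule with seeds, and (ii) the recursion on flats, with progress measured by rank. In place of their random samples, we never pick an element twice, which makes the algorithm deterministic. The price is an exponent that is cubic in $k$, where theirs is nearly linear. We do not know whether this can be avoided.

\subsection{Additional related work}
\paragraph{Clustering.} \citet{KKNSS11} gave the first constant approximation for matroid median, and \citet{Swamy16} obtained the ratio $8$ with opening costs. For plain $k$-median, a recent preprint reports the ratio $1+\nicefrac{2}{e}+\eps$ in polynomial time~\citep{OpenAI26}. Our reduction in Section~\ref{sec:reduction} is essentially that of \citet{CGKLL19}. We replace their coreset by pivots in the style of \citet{DLP25}, and we choose the pivots deterministically.

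\paragraph{Optimization over several matroids.} In polynomial time, \citet{FW26} recently obtained the ratio $1/(0.819p+o(p))$ for submodular maximization over $p$ matroids. \citet{HW23} gave FPT algorithms for linear and coverage objectives over matchoids, and branching on the matroid that obstructs an element already appears in their work. For hypergraph matchings, color coding~\citep{AYZ95} reduces our problem to a single partition matroid, so the difficulty lies with general matroids. The notion of height that bounds our recursion is the semi-ladder index of \citet{FPST19}, applied to the blocking relation.

\section{Preliminaries}
\subsection{Submodular functions and matroids}
The ground set is $[n]$. We write $f(X|Y):=f(X\cup Y)-f(Y)$ and $f(u|Y):=f(\{u\}|Y)$. The indicator vectors of a set $X$ and an element $u$ are $\one_X$ and $\one_u$.

\begin{definition}[submodular function]
A function $f:2^{[n]}\to\mathbb{R}_{\ge0}$ is submodular if $f(u|Y)\ge f(u|Z)$ whenever $Y\subseteq Z$ and $u\notin Z$. Such a function satisfies $f(X|Y)\le\sum_{u\in X}f(u|Y)$.
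\end{definition}

\begin{definition}[multi-linear extension]
For $x\in[0,1]^n$, let $\cR(x)$ contain each element $u$ independently with probability $x_u$. The multi-linear extension of $f$ is $F(x):=\E[f(\cR(x))]$.
\end{definition}

If $x_u=0$ and $\theta\in[0,1]$, then conditioning on the presence of $u$ gives
\begin{equation}\label{eq:step}
F(x+\theta\one_u)-F(x)=\theta\cdot\E[f(u|\cR(x))].
\end{equation}

\begin{definition}[matroid]
A matroid is a non-empty family $\M\subseteq2^{[n]}$ of independent sets that is closed under taking subsets, and in which all maximal independent subsets of any $Z\subseteq[n]$ have the same size. This size is the rank of $Z$. The set $\spn(Z)$, called a flat, consists of the elements whose addition to $Z$ does not raise its rank.
\end{definition}

We use four standard facts. If $Y\subseteq\spn(Z)$, then $\spn(Y)\subseteq\spn(Z)$. A set lies in the span of each of its maximal independent subsets. For independent $Z$, we have $u\in\spn(Z)$ exactly when $u\in Z$ or $Z\cup\{u\}\notin\M$. Finally, the independent sets of size at most $k$ form a matroid, the \emph{truncation} of $\M$.

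\subsection{The transversal problem}
A \emph{constraint} is a set of tuples $\Phi\subseteq[n]^k$, given by a membership oracle. A \emph{transversal} of lists $C=(C_1,\dots,C_k)$, where $C_i\subseteq[n]$, is a tuple in $C_1\times\dots\times C_k$. When a tuple is used as a set, we mean the set of its entries.

\begin{definition}[transversal problem]
The input consists of a non-negative submodular function $f$, lists $C$, and constraints $\Phi_1,\dots,\Phi_p$, where every tuple in $\Phi_1$ has distinct entries. A transversal is feasible if it belongs to every $\Phi_q$. The goal is to find a feasible transversal that maximizes $f$.
\end{definition}

We need two properties of the constraints. Let $Y[i\gets u]$ denote the tuple $Y$ with its $i$-th entry replaced by $u$.

\begin{definition}[height]\label{def:height}
The set blocked by $Y\in[n]^k$ in slot $i$ is $B_\Phi(Y,i):=\{u\in[n]\mid Y[i\gets u]\notin\Phi\}$. The height of $\Phi$ is the largest $h$ for which there are a slot $i$, tuples $Y_1,\dots,Y_h$ and elements $u_1,\dots,u_h$ such that
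\[
u_t\notin B_\Phi(Y_t,i)\ \text{ for all } t,\qquad\text{and}\qquad u_t\in B_\Phi(Y_s,i)\ \text{ for all } s<t.
\]
\end{definition}

\begin{definition}[seed oracle]
Given any lists, a seed oracle for $\Phi$ returns a transversal that belongs to $\Phi$, or reports that there is none.
\end{definition}

\begin{lemma}\label{lem:matroid}
For a matroid $\M$, let $\Phi_\M$ consist of the $k$-tuples whose entries are distinct and form an independent set. Then $\Phi_\M$ has height at most $k$, and it has a seed oracle with runtime $n\cdot k^{\cO(k)}$.
\end{lemma}
\begin{proof}
Truncation does not change $\Phi_\M$, so we assume that $\M$ has rank at most $k$. Take sequences as in Definition~\ref{def:height}, and let $Z_t$ be the set of entries of $Y_t$ outside slot $i$. Since $Y_t[i\gets u_t]\in\Phi_\M$, the set $Z_t$ is independent and has $k-1$ elements. Hence $B_{\Phi_\M}(Y_t,i)=\spn(Z_t)$. This flat contains $u_{t+1},\dots,u_h$ but not $u_t$, so $u_t\notin\spn(\{u_{t+1},\dots,u_h\})$ for every $t$. Therefore $\{u_1,\dots,u_h\}$ has rank $h$, and $h\le k$.

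The seed oracle greedily computes a maximal independent subset $C_i'$ of each $C_i$, and tests the at most $k^k$ transversals of $(C_1',\dots,C_k')$. To see that this suffices, let $Y\in\Phi_\M$ be a transversal of $C$, and let $Z$ be the set of its entries outside slot $i$. The $i$-th entry of $Y$ lies in $\spn(C_i')\setminus\spn(Z)$, so some $u\in C_i'$ is outside $\spn(Z)$. Then $Y[i\gets u]\in\Phi_\M$. We repeat this exchange for each slot in turn.
\end{proof}

\subsection{The clustering problem}
An instance has a non-empty set $J$ of clients, facilities $[n]$, a metric $d$ on their union, opening costs $c_u\ge0$, matroids $\M_1,\dots,\M_p$ on $[n]$, a number $k$, and an exponent $z\in\{1,2\}$. After scaling, distances and opening costs are integers, and $N$ denotes the input size. A set $X$ with $1\le|X|\le k$ is feasible if it is independent in all the matroids, and we assume that a feasible set exists. We minimize
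\[
\cost(X):=c(X)+\conn(X),\quad\text{where}\quad c(X):=\sum_{u\in X}c_u\quad\text{and}\quad\conn(X):=\sum_{j\in J}d(j,X)^z.
\]
Matroid median ($z=1$) and matroid means ($z=2$) are the cases where $p=1$ and $k$ is the rank.

\subsection{Other useful lemmata}
The main results use two lemmas from the literature.

\begin{lemma}[{\citealp[Lemma 2.2]{BFNS14}}]\label{lem:sample}
Let $g$ be non-negative and submodular, and let $R$ be a random set that contains each element with probability at most $\theta$. Then $\E[g(R)]\ge(1-\theta)\cdot g(\emptyset)$.
\end{lemma}

\begin{lemma}[\citealp{JV01,ANSW20}]\label{lem:constant}
There are an absolute integer constant $\kappa\ge1$ and a deterministic polynomial-time algorithm that, for $z\in\{1,2\}$, finds a set $A$ of at most $k$ facilities with $\conn(A)\le\kappa\cdot\min_{1\le|X|\le k}\conn(X)$.
\end{lemma}

Note that Lemma~\ref{lem:constant} ignores the matroids and the opening costs.

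\section{A reduction from matroid median to the transversal problem}\label{sec:reduction}
In this section, we turn a clustering instance into a collection of transversal problems. Fix an optimal solution $O$, and assign each client to a nearest facility of $O$. We discard the facilities of $O$ that receive no client, which keeps $O$ optimal. Let $V:=\max\{\cost(O),1\}$. The reduction takes a parameter $\delta$ such that $\nicefrac{1}{\delta}$ is a positive integer, and it has three phases.

\paragraph{Phase 1: Computing pivots.} We compute the set $A$ of Lemma~\ref{lem:constant} and give each client $j$ the weight $d(j,A)^z$. The total weight is $W:=\conn(A)\le\kappa\cdot\conn(O)$. If $W=0$, the set of \emph{pivots} is $P:=A$. Otherwise, let $\eta:=\frac{\delta^z}{\kappa k}$. For each facility $u$, let $\rho_u$ be the smallest radius such that the clients in the closed ball of that radius around $u$ weigh at least $\eta W$. By averaging over the weights, for any family of these balls, some client lies in at least an $\eta$ fraction of them. Repeatedly choosing such a client for the balls not yet hit, we hit all $n$ balls with at most $1+\frac{\ln n}{\eta}$ clients. The set $P$ consists of $A$ and these clients.

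\paragraph{Phase 2: Enumerating guesses.} A \emph{guess} specifies a size $k'\in[k]$ and a power of two $\Delta$ between $1$ and $1+c([n])+\sum_j\max_u d(j,u)^z$. For each $i\in[k']$, it also specifies a pivot $\ell_i\in P$, a radius $R_i$ and a budget $\gamma_i$, where
\[
R_i\in\Bigl\{(1+\delta)^t\cdot\tfrac{\delta\Delta}{|J|}\Bigm| t=0,\dots,\bigl\lceil\log_{1+\delta}\tfrac{4\kappa|J|}{\delta}\bigr\rceil\Bigr\},\qquad
\gamma_i\in\Bigl\{t\cdot\tfrac{\delta\Delta^z}{k}\Bigm| t=0,\dots,\tfrac{4k}{\delta}\Bigr\}.
\]
There are $(\frac{k\log N}{\delta})^{\cO(k)}\cdot N^{\cO(1)}$ guesses. Since $(\ln N)^m\le m!\cdot N$ for every $m$, this is at most $(\nicefrac{k}{\delta})^{\cO(k)}\cdot N^{\cO(1)}$.

\paragraph{Phase 3: Building the lists and the objective.} For each guess, we define
\[
C_i:=\{u\in[n]\mid d(u,\ell_i)\le R_i\text{ and }c_u\le\gamma_i\},\qquad \beta_j:=\min_{i\in[k']}\,(d(j,\ell_i)+R_i)^z,\qquad U:=\sum_{j\in J}\beta_j.
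\]
The objective measures the savings over the baselines $\beta_j$. We set $f(\emptyset):=0$, and otherwise
\[
f(X):=\sum_{j\in J}\max_{u\in X}\,\max\{\beta_j-d(j,u)^z,\,0\}.
\]
Each summand is a maximum of non-negative weights, so $f$ is non-negative and submodular. Every transversal $X$ satisfies $d(j,X)^z\le\beta_j$ by the triangle inequality, and hence
\begin{equation}\label{eq:savings}
\conn(X)=U-f(X).
\end{equation}

\begin{theorem}\label{thm:reduction}
There is a guess for which (i) some ordering of $O$ is a transversal, (ii) every transversal $X$ has $c(X)\le c(O)+\delta V$, and (iii) $U\le3^z\cdot\conn(O)+55\delta V$.
\end{theorem}
\begin{proof}
Write $O=\{o_1,\dots,o_{k'}\}$ and $d_j:=d(j,O)$.

\paragraph{Step 1: Choosing the guess.} Choose $\Delta$ with $\Delta^z\le V<(2\Delta)^z$. Let $\ell_i$ be a pivot nearest to $o_i$, and let $r_i:=d(o_i,\ell_i)$. Because $A\subseteq P$, every client $j$ assigned to $o_i$ satisfies
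\begin{equation}\label{eq:pivot}
r_i\le d_j+d(j,A).
\end{equation}
Such a client exists, so $r_i\le V^{1/z}+(\kappa V)^{1/z}\le4\kappa\Delta$. Moreover, $c_{o_i}\le V\le4\Delta^z$. We can therefore choose $R_i$ and $\gamma_i$ such that
\[
r_i\le R_i\le(1+\delta)r_i+\tfrac{\delta\Delta}{|J|}\qquad\text{and}\qquad c_{o_i}\le\gamma_i\le c_{o_i}+\tfrac{\delta V}{k}.
\]
This gives (i) and (ii).

\paragraph{Step 2: The clients that are closer than the pivot have little weight.} For a client $j$ assigned to $o_i$, let $\xi_j:=d(j,A)$ if $d_j<r_i$, and $\xi_j:=0$ otherwise. By Ineq.~\eqref{eq:pivot}, we have $r_i\le d_j+\xi_j$ in both cases. If $W=0$, then every $\xi_j$ is zero. Otherwise $P$ hits the ball around $o_i$, so $r_i\le\rho_{o_i}$. By minimality of $\rho_{o_i}$, the clients at distance less than $r_i$ from $o_i$ weigh less than $\eta W$. In either case,
\begin{equation}\label{eq:xi}
\sum_{j\in J}\xi_j^z\le k\eta W\le\delta^zV.
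\end{equation}

\paragraph{Step 3: Upper bounding $U$.} For a client $j$ assigned to $o_i$, we have
\[
\beta_j^{1/z}\le d_j+r_i+R_i\le(3+\delta)d_j+3\xi_j+\tfrac{\delta\Delta}{|J|}.
\]
The triangle inequality for the $z$-norm and Ineq.~\eqref{eq:xi} give $U^{1/z}\le3\conn(O)^{1/z}+5\delta V^{1/z}$. This implies (iii) for $z=1$. For $z=2$, squaring gives $U\le9\conn(O)+(30\delta+25\delta^2)V$, which also implies (iii).
\end{proof}

\section{Interlude: continuous greedy with blocking}\label{sec:interlude}
We now describe \textsc{Continuous-Greedy-Blocking} (Subroutine~\ref{sub:blocking}). It returns a feasible transversal or the symbol $\bot$, for which we set $f(\bot):=-\infty$. It also returns a set $H$ of \emph{refinements}. A refinement is a pair $(i,D)$ with $D\subseteq C_i$, and it stands for the hypothesis that the optimal element of slot $i$ lies in $D$.

\begin{algorithm}[ht]
\SetAlgorithmName{Subroutine}{}{}
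\KwIn{Submodular function $f$ with multi-linear extension $F$, constraints $\Phi=(\Phi_1,\dots,\Phi_p)$, lists $C=(C_1,\dots,C_k)$, and number of epochs $T$.}
\tcp{Phase 1}
\lIf{some $\Phi_q$ contains no transversal of $C$}{\Return $\bot$ and $\emptyset$}
For each $q\in[p]$, obtain a transversal $b^q\in\Phi_q$ of $C$ from the seed oracle\;
\tcp{Phase 2}
$K\gets\{i\in[k]\mid |C_i|\ge2\}$\;
$S_i\gets\emptyset$ for $i\in K$, and $S_i\gets C_i$ for $i\notin K$\;
At all times, denote $S:=\bigcup_{i\in[k]}S_i$ and $\Pi_q:=\prod_{i\in[k]}(S_i\cup\{b_i^q\})$\;
$x\gets\one_S$\;
\For{$t=1,\dots,T$}{
  \For{$i\in K$}{
    $L\gets\{u\in C_i\setminus S\mid Y[i\gets u]\in\Phi_q\text{ for all }q\in[p]\text{ and }Y\in\Pi_q\}$\label{line:filter}\;
    \If{$L\neq\emptyset$}{
      $s\gets\argmax_{u\in L}F(x+\frac1T\one_u)$\;
      $S_i\gets S_i\cup\{s\}$ and $x\gets x+\frac1T\one_s$\;
    }
  }
}
\tcp{Phase 3}
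$H_0\gets\{(i,\{s\})\mid i\in K,\ s\in S\cap C_i\}$\;
$H_q\gets\{(i,\,C_i\cap B_{\Phi_q}(Y,i))\mid i\in K,\ Y\in\Pi_q\}$ for each $q\in[p]$\;
$X_{\alg}\gets$ a most valuable tuple in $S_1\times\dots\times S_k$, or $\bot$ if this product is empty\;
\Return $X_{\alg}$ and $H:=H_0\cup H_1\cup\dots\cup H_p$\;
\caption{\textsc{Continuous-Greedy-Blocking}$(f,\Phi,C,T)$}
\label{sub:blocking}
\end{algorithm}

\paragraph{Phase 1: Computing the seeds.} Each constraint $\Phi_q$ receives its own seed $b^q$. A seed need not satisfy the other constraints, and its value plays no role.

\paragraph{Phase 2: Constructing a fractional solution from unblocked elements.} We call the slots in $K$ \emph{open}. Every other slot has a single element, which enters the fractional solution $x$ with weight $1$. In each epoch, every open slot picks the best element that is neither in $S$ nor blocked, and this element enters $x$ with weight $\nicefrac{1}{T}$.

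\paragraph{Phase 3: Listing the refinements.} The set $H$ records every reason for which an element of $C_i$ could have been excluded at Line~\ref{line:filter}. The part $H_0$ covers the elements of $S$, and the part $H_q$ covers the elements blocked through $\Phi_q$.

\medskip
We first show that the picks can be combined freely with each other and with each seed.

\begin{lemma}\label{lem:product}
Throughout Phases 2 and 3, we have $\Pi_q\subseteq\Phi_q$ for all $q\in[p]$. In particular, every tuple in $S_1\times\dots\times S_k$ is a feasible transversal.
\end{lemma}
\begin{proof}
Initially $\Pi_q=\{b^q\}$, because $S_i=C_i=\{b^q_i\}$ for every $i\notin K$. When $s$ joins $S_i$, each new tuple of $\Pi_q$ has the form $Y[i\gets s]$ for some $Y$ in the previous $\Pi_q$. This tuple belongs to $\Phi_q$ by Line~\ref{line:filter}. The second claim holds because $S_i\subseteq C_i$ for all $i$, and $S_1\times\dots\times S_k\subseteq\Pi_q$ for all $q$.
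\end{proof}

The next theorem is the dichotomy on which the recursion relies.

\begin{theorem}\label{thm:dichotomy}
Let $O=(o_1,\dots,o_k)$ be any feasible transversal of $C$. The output of Subroutine~\ref{sub:blocking} satisfies at least one of the following:
\begin{enumerate}
\item[i.] Some $(i,D)\in H$ has $o_i\in D$.
\item[ii.] $X_{\alg}\ne\bot$ and $f(X_{\alg})\ge\left(1-\frac1e-\frac1T\right)\cdot f(O)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The seeds exist because $O$ is feasible. We assume that the first alternative fails and prove the second. Let $x^0$ be the initial value of $x$, and let $x^t$ be its value after epoch $t$.

\paragraph{Step 1: The elements of $O$ are always available.} Fix $i\in K$. By our assumption on $H_0$, the element $o_i$ is not in the final set $S$. By our assumption on $H_q$, we have $Y[i\gets o_i]\in\Phi_q$ for every $q$ and every $Y$ in the final $\Pi_q$. The sets $S$ and $\Pi_q$ only grow, so $o_i\in L$ whenever slot $i$ is processed. Consequently, each open slot receives exactly $T$ picks, and $x^t_{o_i}=0$ for all $t$ and all $i\in K$.

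\paragraph{Step 2: Lower bounding the gain of one epoch.} Consider the moment at which slot $i$ is processed in epoch $t$. The pick is at least as good as $o_i$, so by Eq.~\eqref{eq:step}, it raises $F$ by at least $\frac1T\E[f(o_i|\cR(x))]$. Since $x\le x^t$, we can couple the random sets so that $\cR(x)\subseteq\cR(x^t)$, and neither contains $o_i$. By submodularity, the gain is then at least $\frac1T\E[f(o_i|\cR(x^t))]$. Summing over the open slots, we obtain
\begin{align*}
T\cdot(F(x^t)-F(x^{t-1}))&\ge\sum_{i\in K}\E[f(o_i|\cR(x^t))]\\
&\ge\E[f(\{o_i: i\in K\}|\cR(x^t))]&&\text{(By submodularity)}\\
&=\E[f(O\cup\cR(x^t))]-F(x^t)&&\text{(Since $x^t_{o_i}=1$ for $i\notin K$)}\\
&\ge\left(1-\tfrac1T\right)\cdot f(O)-F(x^t)&&\text{(By Lemma~\ref{lem:sample})}.
\end{align*}
The last step applies Lemma~\ref{lem:sample} to $g(X):=f(O\cup X)$ and $R:=\cR(x^t)\setminus O$. No element is picked twice, so $R$ contains each element with probability at most $\frac1T$.

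\paragraph{Step 3: Lower bounding $F(x^T)$.} Let $\Lambda:=(1-\frac1T)f(O)$. Rearranging Step 2 gives
\[
\left(1+\tfrac1T\right)\cdot(\Lambda-F(x^t))\le\Lambda-F(x^{t-1}).
\]
Since $F(x^0)\ge0$, it follows that $\Lambda-F(x^T)\le(1+\frac1T)^{-T}\Lambda$. Using $(1+\frac1T)^{T+1}\ge e$, we get
\[
F(x^T)\ge\left(1-\frac1e-\frac1{eT}\right)\left(1-\frac1T\right)f(O)\ge\left(1-\frac1e-\frac1T\right)f(O).
\]

\paragraph{Step 4: Rounding.} The set $\cR(x^T)$ is the disjoint union of $\{o_i: i\notin K\}$ and mutually independent random sets $Q_i\subseteq S_i$ for $i\in K$, where $Q_i$ contains each element of $S_i$ with probability $\frac1T$. For any set $Z$ disjoint from $S_i$, submodularity and $|S_i|=T$ give
\[
\E[f(Z\cup Q_i)]\le f(Z)+\frac1T\sum_{s\in S_i}f(s|Z)=\frac1T\sum_{s\in S_i}f(Z\cup\{s\}).
\]
Thus, replacing $Q_i$ by one uniformly random element of $S_i$ does not decrease the expected value. After doing so for each open slot in turn, we have a random tuple of $S_1\times\dots\times S_k$ whose expected value is at least $F(x^T)$. Hence $f(X_{\alg})\ge F(x^T)$, and Step 3 finishes the proof.
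\end{proof}

\section{A \texorpdfstring{$(1-\nicefrac{1}{e}-\eps)$}{(1-1/e-eps)}-approximation recursive algorithm}\label{sec:recursion}
Our final algorithm (Algorithm~\ref{alg:recursive}) runs Subroutine~\ref{sub:blocking}, recurses on every refinement in $H$, and keeps the best transversal that it sees.

\begin{algorithm}[ht]
\SetAlgorithmName{Algorithm}{}{}
\KwIn{Submodular function $f$, constraints $\Phi$, lists $C$, and number of epochs $T$.}
$X_{\alg},H\gets\textsc{Continuous-Greedy-Blocking}(f,\Phi,C,T)$\;
\For{$(i,D)\in H$}{
  $C'\gets$ the lists $C$ with $C_i$ replaced by $D$\;
  $X'\gets\textsc{Recursive-Blocking}(f,\Phi,C',T)$\;
  \lIf{$f(X')>f(X_{\alg})$}{$X_{\alg}\gets X'$}
}
\Return $X_{\alg}$\;
\caption{\textsc{Recursive-Blocking}$(f,\Phi,C,T)$}
\label{alg:recursive}
\end{algorithm}

\begin{theorem}\label{thm:transversal}
Suppose that each constraint has height at most $h$, where $h\ge1$, and a seed oracle with runtime at most $\tau$. For $\eps\in(0,1)$ and $T=\lceil\nicefrac{1}{\eps}\rceil$, Algorithm~\ref{alg:recursive} has runtime
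\[
(n+\tau)\cdot2^{\cO(phk^2\log(2p/\eps)+k/\eps)}.
\]
If a feasible transversal exists, the algorithm returns one whose value is at least $1-\frac1e-\eps$ times the optimum. Otherwise it returns $\bot$.
\end{theorem}
\begin{proof}
We label an edge of the recursion tree by $(i,q)$ if it applies a refinement of slot $i$ from $H_q$, choosing any one label if several apply. Lists only shrink along a path from the root.

\paragraph{Step 1: The depth is at most $k(ph+1)$.} Fix a path from the root. The label $(i,0)$ occurs on it at most once, since slot $i$ is never open afterwards.

Now fix a label $(i,q)$ with $q\ge1$, and consider the $t$-th edge of the path with this label. This edge intersects the $i$-th list with $B_{\Phi_q}(Y_t,i)$, for a tuple $Y_t$ in the set $\Pi_q$ of the parent node. Let $u_t$ be the seed entry $b_i^q$ at that node. The tuple $Y_t[i\gets u_t]$ also belongs to $\Pi_q$, so Lemma~\ref{lem:product} gives $u_t\notin B_{\Phi_q}(Y_t,i)$. On the other hand, $u_t$ belongs to the $i$-th list of that node, and this list is contained in $B_{\Phi_q}(Y_s,i)$ for every $s<t$. These are the two conditions of Definition~\ref{def:height}. Hence the label $(i,q)$ occurs at most $h$ times.

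\paragraph{Step 2: Some node finds a good solution.} By Lemma~\ref{lem:product}, every tuple returned at any node is a feasible transversal of the original lists. Suppose that an optimal feasible transversal $O$ exists, and call a node \emph{consistent} if $O$ is a transversal of its lists. The root is consistent and the tree is finite, so some consistent node has no consistent child. At that node, the first alternative of Theorem~\ref{thm:dichotomy} fails. The second alternative then gives the claimed value.

\paragraph{Step 3: Bounding the runtime.} At every node, $|S|\le kT\le(T+1)^k$ and $|\Pi_q|\le(T+1)^k$. Thus $|H|\le2kp(T+1)^k$, and by Step 1, the tree has $2^{\cO(phk^2\log(2p/\eps))}$ nodes. The subroutine evaluates $F$ only at vectors with at most $kT$ non-zero coordinates, so an exact evaluation takes $2^{\cO(kT)}$ steps. Each node therefore takes $p\cdot(n+\tau)\cdot2^{\cO(kT)}$ steps, and the bound follows.
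\end{proof}

\subsection{Submodular maximization over several matroids}
\begin{theorem}\label{thm:intersection}
Given a non-negative submodular function $f$, matroids $\M_1,\dots,\M_p$, a number $k$ and $\eps\in(0,1)$, a deterministic algorithm with runtime $n\cdot2^{\cO(pk^3\log(2p/\eps)+k/\eps)}$ finds a $1-\frac1e-\eps$ approximation to the best common independent set of size exactly $k$, or reports that there is none. The same holds for size at most $k$.
\end{theorem}
\begin{proof}
We apply Theorem~\ref{thm:transversal} with $C_i=[n]$ and $\Phi_q=\Phi_{\M_q}$. By Lemma~\ref{lem:matroid}, we may take $h=k$ and $\tau=n\cdot k^{\cO(k)}$. For size at most $k$, we try every size, including the empty set.
\end{proof}

Theorem~\ref{thm:transversal} also covers other constraints. A \emph{$p$-matchoid} is given by any number of matroids on subsets of $[n]$, such that each element lies in at most $p$ of their ground sets. A set is feasible if its intersection with each ground set is independent. Matchings in general graphs form a $2$-matchoid.

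\begin{corollary}\label{cor:more}
The approximation guarantee of Theorem~\ref{thm:intersection} can be achieved deterministically (i) over a $p$-matchoid, in FPT time with parameters $k,p,\eps$, and (ii) over the common independent sets of $p$ matroids that span no edge of a given graph without a $K_{m,m}$ subgraph, in FPT time with parameters $k,p,m,\eps$.
\end{corollary}

The exchange property behind the usual analysis of the greedy algorithm would not have sufficed. A downward-closed family $\mathcal I$ is \emph{$p$-extendible} if, whenever $X\subseteq Y\in\mathcal I$, $u\notin Y$ and $X\cup\{u\}\in\mathcal I$, some $Z\subseteq Y\setminus X$ with $|Z|\le p$ has $(Y\setminus Z)\cup\{u\}\in\mathcal I$. Every $p$-matchoid is $p$-extendible. The hard instances of \citet{FHK17} for such families remain hard in FPT time.

\begin{proposition}\label{prop:extendible}
Fix $p\ge2$ and $\eps>0$. No FPT algorithm with a membership oracle, even a randomized one, obtains a $\frac1p+\eps$ approximation for maximizing $|X|$ over a $p$-extendible family, where the parameter $k$ is the largest size of a member.
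\end{proposition}

We prove Corollary~\ref{cor:more} and Proposition~\ref{prop:extendible} in Appendix~\ref{sec:supplementary}.

\subsection{Matroid median and matroid means}
\begin{theorem}\label{thm:median}
For $z\in\{1,2\}$ and $\eps\in(0,1)$, the clustering problem with $p$ matroids and opening costs has a deterministic $\bigl(1+\frac{3^z-1}{e}+\eps\bigr)$-approximation algorithm with runtime $2^{\cO(pk^3\log(2p/\eps)+k/\eps)}\cdot N^{\cO(1)}$.
\end{theorem}
\begin{proof}
Let $\delta:=1/\lceil100/\eps\rceil$. For each guess of Section~\ref{sec:reduction}, we run Algorithm~\ref{alg:recursive} with $T=\nicefrac{1}{\delta}$ on its $k'$ lists, its function $f$, and the constraints $\Phi_{\M_1},\dots,\Phi_{\M_p}$ on $k'$-tuples. We return the cheapest set found, which is feasible. The runtime follows from the number of guesses, Lemma~\ref{lem:matroid} and Theorem~\ref{thm:transversal}, because all numbers involved have bit length polynomial in $N$, $k$ and $\nicefrac{1}{\delta}$.

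Consider the guess given by Theorem~\ref{thm:reduction}. Here $O$ is a feasible transversal, so the algorithm finds a feasible transversal $X$ with $f(X)\ge(1-\frac1e-\delta)f(O)$. Moreover, $f(O)\le U\le64V$ by Eq.~\eqref{eq:savings} and Theorem~\ref{thm:reduction}(iii). We derive
\begin{align*}
\conn(X)&\le U-\left(1-\tfrac1e-\delta\right)f(O)&&\text{(By Eq.~\eqref{eq:savings} for $X$)}\\
&=\left(1-\tfrac1e\right)\conn(O)+\tfrac1e\cdot U+\delta f(O)&&\text{(By Eq.~\eqref{eq:savings} for $O$)}\\
&\le\left(1+\tfrac{3^z-1}{e}\right)\conn(O)+85\delta V&&\text{(By Theorem~\ref{thm:reduction}(iii))}.
\end{align*}
Adding the opening costs by Theorem~\ref{thm:reduction}(ii), we get
\[
\cost(X)\le\left(1+\tfrac{3^z-1}{e}\right)\cost(O)+86\delta V.
\]
If $\cost(O)\ge1$, then $V=\cost(O)$, and the theorem follows from $86\delta\le\eps$. If $\cost(O)=0$, then the integer $\cost(X)$ is at most $86\delta<1$, so it is zero.
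\end{proof}

\appendix
\section{Supplementary proofs}\label{sec:supplementary}
\subsection{Proof of Corollary~\ref{cor:more}}
\begin{proof}
It suffices to treat sets of size exactly $k$.

\paragraph{Case 1: Matchoids.} Let $M\le pn$ be the number of matroids with a non-empty ground set, and let $a:=pk$. \citet{NSS95} construct, in deterministic time $2^{\cO(a)}M^{\cO(1)}$, a family of colorings $[M]\to[a]$ such that every set of at most $a$ indices receives distinct colors under one of them.

For each coloring, we delete every element that lies in two ground sets of the same color. On the surviving elements, the matroids of one color have disjoint ground sets. Their direct sum, with all other surviving elements left unconstrained, is a matroid. A set of surviving elements is feasible for the matchoid exactly when it is independent in these $a$ matroids, so Theorem~\ref{thm:intersection} applies. An optimal set meets at most $pk$ ground sets, and hence it survives under some coloring. We return the best set over all colorings.

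\paragraph{Case 2: Graphs without $K_{m,m}$.} For each pair of slots $i\ne i'$, we add to the matroid constraints the constraint that entries $i$ and $i'$ are not adjacent. A seed for it can be found in polynomial time by trying all pairs. By Theorem~\ref{thm:transversal}, it remains to show that its height is less than $2m$.

In any slot other than $i$ and $i'$, every blocked set is $\emptyset$ or $[n]$, so the sequences in Definition~\ref{def:height} have length at most $1$. Consider such sequences in slot $i$, the case of $i'$ being symmetric. Let $v_t$ be entry $i'$ of $Y_t$. Then $u_t$ is not adjacent to $v_t$, but it is adjacent to $v_s$ for all $s<t$. For $s<t$, it follows that $u_s\ne u_t$ and $v_s\ne v_t$. If the length were at least $2m$, then $v_1,\dots,v_m$ and $u_{m+1},\dots,u_{2m}$ would form a $K_{m,m}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:extendible}}
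\begin{proof}
Suppose that an algorithm makes at most $\phi(k)\cdot n^a$ queries, for some function $\phi$ and some positive integer $a$. Choose an integer $s>a$ so large that $k:=a+p(s-a)$ satisfies $\frac sk\le\frac1p+\frac\eps2$. For a uniformly random $k$-element set $O\subseteq[n]$, we define
\[
g(t):=\min\left\{t,\ a+\tfrac{t-a}{p}\right\},\qquad\lambda(X):=|X\setminus O|+g(|X\cap O|),\qquad\mathcal I:=\{X\mid\lambda(X)\le s\}.
\]

\paragraph{Step 1: The family is $p$-extendible.} Adding an element raises $\lambda$ by at least $\frac1p$ and by at most $1$. Hence $\mathcal I$ is downward-closed. In the definition of extendibility, we take $Z=Y\setminus X$ if this set has at most $p$ elements, and any $p$ of its elements otherwise. Moreover, $\lambda(O)=g(k)=s$ and $\lambda(X)\ge g(|X|)$, so the largest members of $\mathcal I$ have size $k$.

\paragraph{Step 2: The algorithm does not detect $O$.} The family $\mathcal I$ agrees with the uniform matroid of rank $s$ on a set $X$, unless $|X|\le k$ and $|X\cap O|>a$. For a fixed $X$, this event has probability at most $2^k(k/n)^{a+1}$. We fix the random bits of the algorithm, count its output as one more query, and consider its first $\phi(k)n^a+1$ queries when the answers come from the uniform matroid. These queries do not depend on $O$. By a union bound, with probability $1-o(1)$ as $n\to\infty$, the family $\mathcal I$ gives the same answers to all of them. In that case, a feasible output has size at most $s$. The expected ratio is therefore at most $\frac sk+o(1)$, which is below $\frac1p+\eps$ for large $n$.
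\end{proof}

\end{document}
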